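\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Res}{\mathrm{Res}}

\title{\textbf{Semi-continuity of blocks via resultants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

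This note gives a short proof of Chlouveraki's semi-continuity theorem for the blocks of essential algebras. The proof applies to every specialization that sends monomials to monomials. Its main tool is a one-line identity, which shows that the resultant of two characteristic polynomials is a denominator for a central idempotent.

\section*{Introduction}

Lusztig partitioned the irreducible characters of a Weyl group into \emph{families}. After work of Gyoja (cf.~\cite{Gy}), Rouquier identified these families with the blocks of the Iwahori--Hecke algebra over a certain localization of its ring of scalars (cf.~\cite{Rou1}). This description makes sense for the cyclotomic Hecke algebras of complex reflection groups, and the resulting \emph{Rouquier blocks} were studied by Brou\'e and Kim \cite{BK} and by Malle and Rouquier \cite{MaRo}.

A reflection group has infinitely many cyclotomic Hecke algebras, indexed by tuples of integers. Chlouveraki discovered that their Rouquier blocks are governed by finitely many hyperplanes (cf.~\cite{Ch}). Each hyperplane carries a partition of the characters, and the blocks at a given tuple are found by merging the partitions carried by the hyperplanes through it. This \emph{semi-continuity} underlies her classification of the Rouquier blocks. It comes from the main theorem of her book, \cite[Theorem 3.3.2]{Ch}, which concerns \emph{essential algebras} and their specializations via \emph{adapted morphisms}.

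The proof in \cite{Ch} removes one indeterminate at a time. At each step, idempotents are lifted to a completion, shown to be central, and brought back to the original ring. The proof also needs a rearrangement result for adapted morphisms, an irreducibility theorem for polynomials in a monomial, and versions of Gauss's lemma over integrally closed rings. Specializations which are not surjective are treated separately.

The closest later works are those of Bonnaf\'e and Rouquier \cite[Appendix D]{BR} and of Thiel \cite[\S1.2]{Th}. For an algebra with split generic fibre over a normal domain, they prove that the blocks of a fibre correspond to those of the localization, and that the latter are controlled in codimension one. We borrow from them the idea of working at a single prime ideal and looking at the primes of height one below it. However, quoting their results would leave the lifting of idempotents, which is the substantial step, inside the quotation.

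Our simplification concerns this step. Let $h$ be \emph{any} element of the algebra, and let $f$ and $g$ be its characteristic polynomials on the irreducible representations inside and outside a set $C$. If $e_C$ is the central idempotent attached to $C$, then
\[
\Res(f,g)=af+bg \quad\Longrightarrow\quad \Res(f,g)\,e_C=b(h)g(h).
\]
For a suitable $h$, this formula lifts a central idempotent through the whole specialization at once. There is no completion or henselization, no descent, and no centrality to check. Obtaining idempotents from coprime polynomials is an old device, familiar from Henselian rings (cf.~\cite{Az}); the Cayley--Hamilton theorem is also used to construct idempotents in Soriano's appendix to \cite{Mat}. Following a specialization through characteristic polynomials is standard as well (cf.~\cite[Chapter 7]{GePf}). What we add is the observation that these devices replace the lifting theory here.

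Section 1 locates certain prime ideals of height one, and Section 2 proves the above identity. In Section 3 we obtain Chlouveraki's theorem (Theorem \ref{main}), with ``adapted'' weakened to ``monomial''. These three sections use only textbook algebra and no result of \cite{Ch}, \cite{BR} or \cite{Th}. In Section 4 we deduce the semi-continuity of the Rouquier blocks. We do not revisit the explicit lists of blocks in \cite[Chapter 5]{Ch}.

\section{On Prime Ideals}

In this section we fix our notation for Laurent polynomial rings and prove the one result on their prime ideals that we need.

By a \emph{normal domain} we mean a Noetherian integrally closed domain. Polynomial rings over a normal domain, and its localizations, are normal. A normal domain $S$ is the intersection of its localizations at the prime ideals of height one (cf.~\cite[Theorem 11.5]{Mats}). Applied to the coordinates in a free $S$-module $\Lambda$, this gives, for $e\in\mathrm{Frac}(S)\otimes_S\Lambda$,
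\begin{equation}\label{krull}
e\notin\Lambda\quad\Longrightarrow\quad e\notin S_\rr\Lambda\ \text{ for some prime ideal $\rr$ of height one.}
\end{equation}

\begin{lemma}\label{extended}
Let $A$ be a Laurent polynomial ring over a domain $B$, and let $\rr$ be a prime ideal of $A$ of height one. If $\rr\cap B\neq0$, then $\rr=(\rr\cap B)A$.
\end{lemma}

\begin{proof}
The quotient $A/(\rr\cap B)A$ is a Laurent polynomial ring over the domain $B/(\rr\cap B)$. So $(\rr\cap B)A$ is a non-zero prime ideal contained in $\rr$.
\end{proof}

From now on, $R$ is a normal domain with field of fractions $K$, and $A:=R[x_0^{\pm1},\ldots,x_m^{\pm1}]$. The monomials $\prod_i x_i^{a_i}$ form a free abelian group $\Gamma$. A monomial $M$ is \emph{primitive} if $\gcd(a_i)=1$. It then belongs to a basis of $\Gamma$, so $A$ is a Laurent polynomial ring over $R[M^{\pm1}]$.

\begin{definition}
Let $\cR$ be a Laurent polynomial ring over $R$ in finitely many indeterminates, possibly none. An $R$-algebra morphism $\varphi:A\to\cR$ is monomial if every $\varphi(x_i)$ is a monomial.
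\end{definition}

The adapted morphisms of \cite{Ch} are composites of surjective monomial morphisms, each removing one indeterminate. In particular, they are monomial and surjective.

We fix a monomial morphism $\varphi:A\to\cR$ and a prime ideal $\p$ of $R$. For $M$ primitive, we consider the prime ideals
\[
\q_0:=\p A,\qquad \q_M:=\p A+(M-1)A,\qquad \PP:=\varphi^{-1}(\p\cR).
\]
We have $\q_0\subseteq\PP$, and $\q_M\subseteq\PP$ whenever $\varphi(M)=1$.

\begin{proposition}\label{primes}
Let $\rr\subseteq\PP$ be a prime ideal of $A$ of height one such that $\rr\not\subseteq\q_0$. Then $\rr\cap R=0$. Moreover, if $\Psi(M)\in\rr$ with $M$ primitive and $0\neq\Psi\in R[T]$, then
\[
\varphi(M)=1,\qquad\Psi(1)\in\p,\qquad\rr\subseteq\q_M.
\]
\end{proposition}

\begin{proof}
Since $\PP\cap R=\p$, the first assertion follows from Lemma \ref{extended} with $B=R$. For the second, take $B=R[M^{\pm1}]$, so that the lemma gives $\rr\subseteq(\PP\cap B)A$. If $\varphi(M)\neq1$, the powers of $\varphi(M)$ are distinct monomials. Then $\PP\cap B=\p B$ and $\rr\subseteq\q_0$, which is excluded. Hence $\varphi(M)=1$, and
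\[
\PP\cap B=\{b(M)\in B\mid b(1)\in\p\}=\p B+(M-1)B.
\]
This yields $\Psi(1)\in\p$ and $\rr\subseteq\q_M$.
\end{proof}

\section{On Block Idempotents}

Blocks are determined by the denominators of central idempotents. In this section we exhibit two kinds of denominators: resultants and Schur elements.

\subsection{Generalities}

Let $F$ be the field of fractions of $A$, and let $H$ be an $A$-algebra which is free of finite rank. For a commutative $A$-algebra $S$, we write $SH:=S\otimes_AH$. We assume that $FH$ is split semisimple, so that its irreducible representations give an isomorphism
\[
(\rho_\chi)_\chi:FH\longrightarrow\prod_{\chi\in\Irr(FH)}\Mat_{n_\chi}(F).
\]
For $C\subseteq\Irr(FH)$, let $e_C\in FH$ be defined by $\rho_\chi(e_C)=1$ for $\chi\in C$ and $\rho_\chi(e_C)=0$ otherwise. We write $e_\chi$ for $e_{\{\chi\}}$. If $A\subseteq S\subseteq F$, the central idempotents of $SH$ are those $e_C$ which lie in $SH$. The corresponding sets $C$ form a Boolean algebra, whose atoms are the \emph{blocks} of $SH$. Thus
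\begin{equation}\label{blocks}
C\text{ is a union of blocks of }SH\iff e_C\in SH.
\end{equation}

Every $h\in H$ is integral over $A$, and hence so are the eigenvalues of $\rho_\chi(h)$. As $A$ is integrally closed, we have
\[
f_{\chi,h}:=\det(T-\rho_\chi(h))\in A[T],\quad\text{and in particular}\quad\chi(h)\in A.
\]

\subsection{Blocks and resultants}

Recall that the resultant $\Res(f,g)\in A$ of two non-constant monic polynomials $f,g\in A[T]$ is the product of the values of $g$ at the roots of $f$. It commutes with ring morphisms and belongs to the ideal $(f,g)$ of $A[T]$ (cf.~\cite[Chapter IV, \S8]{La}).

\begin{lemma}\label{resultant}
Let $C$ be a non-empty proper subset of $\Irr(FH)$ and let $h\in H$. Put $f:=\prod_{\chi\in C}f_{\chi,h}$ and $g:=\prod_{\chi\notin C}f_{\chi,h}$. Then $\Res(f,g)\,e_C\in H$.
\end{lemma}

\begin{proof}
Write $\Res(f,g)=af+bg$ with $a,b\in A[T]$. By the Cayley--Hamilton theorem, $\rho_\chi(f(h))=0$ for $\chi\in C$ and $\rho_\chi(g(h))=0$ for $\chi\notin C$. So $b(h)g(h)$ acts as the scalar $\Res(f,g)$ in the first case and as $0$ in the second. Therefore $\Res(f,g)\,e_C=b(h)g(h)\in H$.
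\end{proof}

\subsection{Blocks and Schur elements}

From now on, $H$ has a \emph{symmetrizing form} $t$. This is a linear form $t:H\to A$ such that the bilinear form $(h,h')\mapsto t(hh')$ is symmetric and its Gram determinant is a unit of $A$. On each matrix factor of $FH$, the form $t$ is a non-zero multiple of the trace. Hence
\begin{equation}\label{schur}
t=\sum_{\chi\in\Irr(FH)}\frac{1}{s_\chi}\,\chi
\end{equation}
for some $s_\chi\in F^\times$, the \emph{Schur elements}. For all $h\in H$, we have
\begin{equation}\label{dual}
t(s_\chi e_\chi h)=\chi(h)\in A.
\end{equation}
Since the Gram determinant is a unit, it follows that $s_\chi e_\chi\in H$. Its eigenvalue $s_\chi$ is then integral over $A$, so $s_\chi\in A$. Setting $s:=\prod_\chi s_\chi$, we obtain
\begin{equation}\label{denominator}
s\,e_C\in H\quad\text{for all }C\subseteq\Irr(FH).
\end{equation}

\section{On Essential Algebras}

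In this section we prove the main theorem. We first identify the characters of the specialized algebra, which is needed to state it. We then use resultants to pass from $\cR_{\p\cR}$ to $A_\PP$, and Schur elements to pass from $A_\PP$ to the rings $A_{\q_0}$ and $A_{\q_M}$.

\subsection{Generalities}

The following notions are those of \cite[\S3.1]{Ch}.

\begin{definition}\label{essential}
The algebra $H$ is essential if each Schur element is a finite product, with repeated factors allowed,
\[
s_\chi=\xi_\chi N_\chi\prod_i\Psi_{\chi,i}(M_{\chi,i}).
\]
Here $\xi_\chi\in R$, $N_\chi$ is a monomial, the $M_{\chi,i}$ are primitive monomials, and the $\Psi_{\chi,i}\in R[T]$ are monic and irreducible over $K$, with $\Psi_{\chi,i}(0)\in R^\times$ and $\Psi_{\chi,i}(1)\neq0$. The $\p$-essential monomials are the $M_{\chi,i}^{\pm1}$ for which $\Psi_{\chi,i}(1)\in\p$.
\end{definition}

We assume that $H$ is essential. Of the conditions on $\Psi_{\chi,i}\in R[T]$, we shall only use $\Psi_{\chi,i}(1)\neq0$. It ensures that $\varphi(s_\chi)\neq0$, because $\varphi(M_{\chi,i})$ is either $1$ or transcendental over $K$.

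\subsection{Specialization of characters}

Let $H_\varphi:=\cR\otimes_AH$ be the specialization of $H$ via $\varphi$, and let $L$ be the field of fractions of $\cR$. We also write $\varphi$ for the induced maps $H\to H_\varphi$ and $A[T]\to\cR[T]$. The next lemma is a form of Tits' deformation theorem (compare \cite[\S7.4]{GePf} and \cite[\S2.4.4]{Ch}).

\begin{lemma}\label{tits}
There is an isomorphism $(\bar\rho_\chi)_\chi:LH_\varphi\to\prod_{\chi\in\Irr(FH)}\Mat_{n_\chi}(L)$ such that
\begin{equation}\label{charpoly}
\det\bigl(T-\bar\rho_\chi(\varphi(h))\bigr)=\varphi(f_{\chi,h})\quad\text{for all }h\in H.
\end{equation}
If $\bar e_C$ is the central idempotent of $LH_\varphi$ attached to $C$, then $\varphi(se_C)=\varphi(s)\bar e_C$.
\end{lemma}

\begin{proof}
The group $\varphi(\Gamma)$ is free, so $\Gamma$ has a basis $z_0,\ldots,z_m$ whose first $r$ elements form a basis of the kernel of $\varphi|_\Gamma$. Thus $\varphi$ consists of the substitutions $z_0\mapsto1,\ldots,z_{r-1}\mapsto1$, followed by an injection.

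Suppose that $r>0$. The ring $V:=K(z_1,\ldots,z_m)[z_0^{\pm1}]$ is a principal ideal domain between $A$ and $F$. The $VH$-submodule of $F^{n_\chi}$ generated by the standard basis is finitely generated and torsion-free over $V$, hence free of rank $n_\chi$. After conjugation we therefore have $\rho_\chi(H)\subseteq\Mat_{n_\chi}(V)$, and we can put $z_0=1$. This gives a representation of $H/(z_0-1)H$ over $K(z_1,\ldots,z_m)$. Treating the $r$ substitutions in turn and extending scalars to $L$, we obtain representations $\bar\rho_\chi$ satisfying \eqref{charpoly}.

Let $\chi_\varphi$ be the character of $\bar\rho_\chi$, so that $\chi_\varphi(\varphi(h))=\varphi(\chi(h))$. The form $t$ specializes to a non-degenerate form $\bar t$ on $LH_\varphi$, and \eqref{schur} gives $\bar t=\sum_\chi\chi_\varphi/\varphi(s_\chi)$. The kernel of $(\bar\rho_\chi)_\chi$ is thus an ideal on which $\bar t$ vanishes, so it is zero. Both algebras have dimension $\sum_\chi n_\chi^2$, whence the isomorphism.

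Finally, by \eqref{dual} and the formula for $\bar t$, the elements $\varphi(s_\chi e_\chi)$ and $\varphi(s_\chi)\bar e_\chi$ both represent the linear form $\chi_\varphi$ with respect to $\bar t$. They are therefore equal, and the last assertion follows.
\end{proof}

In particular, $LH_\varphi$ is split semisimple. As in \cite{Ch}, we identify $\Irr(FH)$ with $\Irr(LH_\varphi)$ via $\chi\mapsto\chi_\varphi$.

\subsection{Specialization of blocks}

\begin{proposition}\label{lift}
The algebras $A_\PP H$ and $\cR_{\p\cR}H_\varphi$ have the same blocks.
\end{proposition}

\begin{proof}
Let $C$ be a non-empty proper subset of $\Irr(FH)$. By \eqref{blocks}, we must show that $e_C\in A_\PP H$ if and only if $\bar e_C\in\cR_{\p\cR}H_\varphi$.

Suppose that $ae_C\in H$ with $a\in A\setminus\PP$. Applying $\varphi$ to $a(se_C)=s(ae_C)$ and cancelling $\varphi(s)$, we get $\varphi(a)\bar e_C=\varphi(ae_C)\in H_\varphi$, with $\varphi(a)\notin\p\cR$.

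Conversely, suppose that $\delta\bar e_C\in H_\varphi$ with $\delta\in\cR\setminus\p\cR$. We may assume that
\[
\delta\bar e_C=\varphi(h)\quad\text{for some }h\in H.
\]
This is automatic if $\varphi$ is surjective. In general, write $\delta=\sum_\gamma\delta_\gamma\gamma$ with $\delta_\gamma\in\varphi(A)$, where $\gamma$ runs over representatives of the monomials of $\cR$ modulo $\varphi(\Gamma)$. These $\gamma$ form a $\varphi(A)$-basis of $\cR$. In a basis coming from $H$, the coordinates of $\bar e_C=\varphi(se_C)/\varphi(s)$ lie in the field of fractions of $\varphi(A)$. Comparing coefficients of $\gamma$ gives $\delta_\gamma\bar e_C\in\varphi(H)$ for every $\gamma$, and we replace $\delta$ by some $\delta_\gamma\notin\p\cR$.

Now apply Lemma \ref{resultant} to $h$. By \eqref{charpoly}, we have $\varphi(f)=(T-\delta)^u$ and $\varphi(g)=T^v$, where $u=\deg f$ and $v=\deg g$. Hence
\[
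\varphi(\Res(f,g))=\delta^{uv}\notin\p\cR.
\]
So $\Res(f,g)\notin\PP$ and $\Res(f,g)\,e_C\in H$, which gives $e_C\in A_\PP H$.
\end{proof}

For a prime ideal $\q$ of $A$, let $\chi\sim_\q\psi$ mean that $\chi$ and $\psi$ lie in one block of $A_\q H$. When $\varphi$ is adapted, the following statement is \cite[Theorem 3.3.2]{Ch}.

\begin{theorem}\label{main}
Let $H$ be an essential $A$-algebra, $\varphi:A\to\cR$ a monomial morphism and $\p$ a prime ideal of $R$. Set
\[
\cQ:=\{\q_0\}\cup\{\q_M\mid M\text{ is $\p$-essential and }\varphi(M)=1\}.
\]
Then $\chi,\psi\in\Irr(FH)$ lie in one block of $\cR_{\p\cR}H_\varphi$ if and only if there is a chain $\chi=\chi_0,\chi_1,\ldots,\chi_n=\psi$ such that, for each $i\geq1$, we have $\chi_{i-1}\sim_\q\chi_i$ for some $\q\in\cQ$.
\end{theorem}

\begin{proof}
A set $C$ is closed under such chains if and only if it is a union of blocks of $A_\q H$ for every $\q\in\cQ$. By \eqref{blocks} and Proposition \ref{lift}, it is therefore enough to show that
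\[
e_C\in A_\PP H\iff e_C\in A_\q H\ \text{ for all }\q\in\cQ.
\]
Every $\q\in\cQ$ is contained in $\PP$, so $A_\PP\subseteq A_\q$. This proves the direct implication.

Suppose that $e_C\notin A_\PP H$. By \eqref{krull}, there is a prime ideal $\rr\subseteq\PP$ of height one such that $e_C\notin A_\rr H$. By \eqref{denominator}, it contains $s$, and hence some $\xi_\chi$ or some $\Psi_{\chi,i}(M_{\chi,i})$. Proposition \ref{primes} shows that $\rr\subseteq\q$ for some $\q\in\cQ$. Then $A_\q\subseteq A_\rr$, and so $e_C\notin A_\q H$.
\end{proof}

\section{On Rouquier Blocks}

The proof of the main theorem is complete, and we now apply it to Hecke algebras. For this we must know that they are essential. This is checked group by group in \cite[Theorem 4.2.5]{Ch}. We follow instead the remark made after that theorem, which relates the shape of the Schur elements to a semisimplicity criterion of Rouquier.

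\subsection{Generic Hecke algebras}

Let $W$ be a complex reflection group with field of definition $K\subset\mathbb C$. Let $R:=\mathbb Z_K$ be the ring of integers of $K$, and let $\ell$ be the number of roots of unity in $K$. For each orbit $\omega$ of reflecting hyperplanes, let $d_\omega$ be the order of the pointwise stabilizer of a hyperplane in $\omega$. We take indeterminates $\mathbf v=(v_{\omega,j})$, with $0\le j<d_\omega$, and set $A:=\mathbb Z_K[\mathbf v^{\pm1}]$. The \emph{generic Hecke algebra} $\cH$ (cf.~\cite{BMR}) is the quotient of the group algebra over $A$ of the braid group of $W$ by the relations
\[
\prod_{0\le j<d_\omega}\bigl(\sigma-\exp(2\pi ij/d_\omega)\,v_{\omega,j}^{\ell}\bigr)=0,
\]
where $\sigma$ is a distinguished braid reflection around a hyperplane in $\omega$.

As in \cite{Ch}, we assume that $\cH$ is free of rank $|W|$ and carries its canonical symmetrizing form. Freeness is now a theorem, and the last cases of the existence of the form are treated in the preprint \cite{CCPP}. We use two published results.
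\begin{itemize}
\item The algebra $K(\mathbf v)\cH$ is split semisimple (Malle, \cite[5.2]{Ma}).
\item If the $v_{\omega,j}$ are specialized to non-zero complex numbers whose $\ell$-th powers generate a torsion-free subgroup of $\mathbb C^\times$, then the resulting $\mathbb C$-algebra is semisimple (Rouquier, \cite[Theorem 3.5]{Rou2}).
\end{itemize}
A \emph{$K$-cyclotomic polynomial} is the minimal polynomial over $K$ of a root of unity. It is monic with coefficients in $\mathbb Z_K$, and its constant term is a unit.

\begin{proposition}\label{hecke}
The algebra $\cH$ is essential, with $K$-cyclotomic polynomials $\Psi_{\chi,i}$.
\end{proposition}

\begin{proof}
The central element $z:=s_\chi e_\chi$ of $\cH$ satisfies $z^2=s_\chi z$ and $t(z)=n_\chi$. At any zero of $s_\chi$ in the complex torus, it specializes to a non-zero central nilpotent element, so the specialized algebra is not semisimple. By Rouquier's criterion, the coordinates of this zero generate a group with non-trivial torsion. Hence $s_\chi(1,\ldots,1)\neq0$, and every zero of $s_\chi$ lies on a hypersurface $M=\zeta$, with $M$ a primitive monomial and $\zeta$ a root of unity.

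There are countably many such hypersurfaces, and they are irreducible. An irreducible complex variety is not a countable union of proper closed subvarieties. So each irreducible factor of $s_\chi$ in $\mathbb C[\mathbf v^{\pm1}]$ is, up to a unit, of the form $M-\zeta$.

Take such a factor, and let $\Psi$ be the minimal polynomial of $\zeta$ over $K$. Viewed as a Laurent polynomial over $\mathbb Z_K[M^{\pm1}]$, the element $s_\chi$ has coefficients which vanish at $M=\zeta$. As $\Psi$ is monic, $\Psi(M)$ divides $s_\chi$ in $A$, and in particular $\Psi(1)\neq0$. We divide by $\Psi(M)$ and repeat. The process ends with an element of $A$ which is a unit of $\mathbb C[\mathbf v^{\pm1}]$, that is, with an element $\xi_\chi N_\chi$.
\end{proof}

\subsection{Essential hyperplanes}

A cyclotomic specialization is a monomial morphism
\[
\varphi:A\to\Omega:=\mathbb Z_K[y^{\pm1}],\qquad v_{\omega,j}\mapsto y^{n_{\omega,j}},
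\]
subject to a rationality condition that we do not need. The \emph{Rouquier blocks} of $\cH_\varphi$ are the blocks of $\cO\cH_\varphi$, where $\cO:=\Omega[(y^n-1)^{-1}\mid n\geq1]$.

A monomial $M=\prod v_{\omega,j}^{a_{\omega,j}}$ is \emph{essential} if it is $\p$-essential for some $\p$. It defines the \emph{essential hyperplane} $\sum a_{\omega,j}t_{\omega,j}=0$, which contains $(n_{\omega,j})$ exactly when $\varphi(M)=1$.

The \emph{join} of a family of partitions is the finest partition that is coarser than or equal to each of them. Let $\cB_\emptyset$ be the join of the block partitions of the algebras $A_{\p A}\cH$, where $\p$ runs over the non-zero prime ideals of $\mathbb Z_K$. For $M$ essential, let $\cB_M$ be the join of $\cB_\emptyset$ and of the block partitions of the algebras $A_{\p A+(M-1)A}\cH$, for those $\p$ such that $M$ is $\p$-essential. None of these partitions depends on $\varphi$.

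\begin{corollary}\label{rouquier}
The partition into Rouquier blocks of $\cH_\varphi$ is the join of $\cB_\emptyset$ and of the partitions $\cB_M$ whose essential hyperplanes contain $(n_{\omega,j})$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to show that $\bar e_C\in\cO\cH_\varphi$ if and only if $\bar e_C\in\Omega_{\p\Omega}\cH_\varphi$ for all $\p\neq0$. The direct implication holds because $\cO\subseteq\Omega_{\p\Omega}$.

If $\Psi$ is $K$-cyclotomic and $k\neq0$, then $\Psi(y^k)$ is a unit of $\cO$. By Proposition \ref{hecke}, $\varphi(s)$ is thus the product of a unit of $\cO$ and a non-zero $c\in\mathbb Z_K$. Hence $c\bar e_C\in\cO\cH_\varphi$. Suppose that $\bar e_C\notin\cO\cH_\varphi$. As $\cO$ is a localization of $\Omega$, \eqref{krull} provides a prime ideal $\rr$ of $\Omega$ of height one such that $\cO\subseteq\Omega_\rr$ and $\bar e_C\notin\Omega_\rr\cH_\varphi$. Then $c\in\rr$, and Lemma \ref{extended} gives $\rr=\p\Omega$ with $\p:=\rr\cap\mathbb Z_K\neq0$.
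\end{proof}

\begin{remark}
If $(n_{\omega,j})$ lies on no essential hyperplane, the Rouquier blocks are given by $\cB_\emptyset$. If it lies only on the hyperplane of $M$, they are given by $\cB_M$. These are therefore the partitions that \cite{Ch} associates with no essential hyperplane and with the hyperplane of $M$, and Corollary \ref{rouquier} is the semi-continuity of the Rouquier blocks stated in \cite[Theorem 5.1.1]{Ch}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Az} G.~Azumaya, \emph{On maximally central algebras}, Nagoya Math. J. 2 (1951), 119--150.

\bibitem{BR} C.~Bonnaf\'e, R.~Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764. Earlier version: \emph{Cellules de Calogero--Moser}, arXiv:1302.2720.

\bibitem{BK} M.~Brou\'e, S.~Kim, \emph{Familles de caract\`eres des alg\`ebres de Hecke cyclotomiques}, Adv. Math. 172 (2002), 53--136.

\bibitem{BMR} M.~Brou\'e, G.~Malle, R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. reine angew. Math. 500 (1998), 127--190.

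\bibitem{CCPP} E.~Chavli, M.~Chlouveraki, G.~Pfeiffer, K.~Psaromiligkos, \emph{The BMM symmetrising trace conjecture holds for all complex reflection groups}, arXiv:2611.21912.

\bibitem{Ch} M.~Chlouveraki, \emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Math. 1981, Springer, 2009. Numbering as in arXiv:0807.1476.

\bibitem{GePf} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Gy} A.~Gyoja, \emph{Cells and modular representations of Hecke algebras}, Osaka J. Math. 33 (1996), 307--341.

\bibitem{La} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Ma} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo 6 (1999), 647--677.

\bibitem{MaRo} G.~Malle, R.~Rouquier, \emph{Familles de caract\`eres de groupes de r\'eflexions complexes}, Represent. Theory 7 (2003), 610--640.

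\bibitem{Mat} A.~Mathas, \emph{Seminormal forms and Gram determinants for cellular algebras}, with an appendix by M.~Soriano, J. reine angew. Math. 619 (2008), 141--173.

\bibitem{Mats} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Rou1} R.~Rouquier, \emph{Familles et blocs d'alg\`ebres de Hecke}, C. R. Acad. Sci. Paris 329 (1999), 1037--1042.

\bibitem{Rou2} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Moscow Math. J. 8 (2008), 119--158; arXiv:math/0509252.

\bibitem{Th} U.~Thiel, \emph{Blocks in flat families of finite-dimensional algebras}, Pacific J. Math. 295 (2018), 191--240; arXiv:1510.06181.

\end{thebibliography}

\end{document}
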